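# Symmetric Cellular Resolutions of Optimal Length

Claude

*Autonomous unpublished manuscript*

**Abstract:** In characteristic zero, every monomial module and every lattice ideal has a simplicial resolution which respects its symmetries and whose length is the projective dimension. In characteristic $p$ a correction term is needed, and we give a sharp one.

## Introduction

Let $k$ be a field of characteristic $p\ge 0$ and $S=k[x_1,\dots,x_n]$. By a *monomial module* we mean an $S$-module $M$ of Laurent polynomials which is generated by its minimal monomials. Bayer and Sturmfels [BS, Theorem 2.5] resolve any such $M$ by its hull complex. This complex inherits the symmetries of $M$, works over all fields, and yields finite resolutions of lattice ideals. Its dimension, however, can be $n-1$ when the projective dimension $\operatorname{pd}M$ is one. Our subject is the length that a symmetric cellular resolution really needs.

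In Section 1 we attach a number $s_p(G)$ to each finite group $G$. It vanishes exactly when $p=0$ or $G$ has a normal Sylow $p$-subgroup. It is at most $n/p$ when $p>0$ and $G\subseteq\mathfrak S_n$. The main theorem, in Section 2, provides an equivariant simplicial resolution of $M$ of length at most
$$\operatorname{pd}M+s_p(G),$$
where $G$ is the group of permutations of the variables induced by the symmetries of $M$. For $p=0$ or $p>n$ the length is therefore $\operatorname{pd}M$, the least possible. There is also a version for all fields at once, which costs one more dimension. Section 3 carries both results over to lattice ideals.

In Section 4 we show that the bound is attained for every prime $p$ and every value of $s_p(G)$. We also show that all $G$-invariant monomial ideals have equivariant cellular resolutions of length $\operatorname{pd}M$ if and only if $s_p(G)=0$. Unlike the hull complex, our complexes are built inductively and have vertices other than the minimal generators. We give no bound on their numbers of faces.

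Minimal resolutions need not be cellular [Vel]. In particular this applies to the canonical ones of [EMO] and [LMO]. If symmetry is dropped, then length $d=\operatorname{pd}M$ is easy for ideals: keep the $(d-1)$-skeleton of the hull complex and a basis of $d$-faces (compare [Ka]). For normal toric rings, a symmetric cellular resolution of optimal length follows from [HHL] and [BCSY]. Our method of making fixed sets acyclic one at a time is due to Oliver [Ol]. See [HY] for an embedding theorem obtained this way, and [KW] for dimension estimates from intersections of Sylow subgroups. The new step is the bound in Lemma 2.4. Our problem parallels Brown's question on virtual cohomological dimension, and the product construction in Section 4 is modeled on that of Leary and Petrosyan [LP].

## 1 Equivariant resolutions

Let $X$ be a regular cell complex whose vertices are labeled by monomials generating $M$. Labels may repeat and need not be minimal. A face $F$ gets the least common multiple $m_F=\mathbf x^{\mathbf a_F}$ of its vertex labels, and $\mathbf a_F$ is its *degree*. The faces of degree $\preceq\mathbf b$ form a subcomplex $X_{\preceq\mathbf b}$, which we assume finite. Removing those of degree $\mathbf b$ leaves $X_{\prec\mathbf b}$.

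Let $\mathbf F_X$ be the homogenized chain complex of $X$. By [BS, Proposition 1.1] it resolves $M$ if and only if $X_{\preceq\mathbf b}$ is acyclic whenever $\mathbf x^{\mathbf b}\in M$. In that case its length is $\dim X$, and by [BS, Theorem 1.11]
$$\operatorname{Tor}_i(M,k)_{\mathbf b}=H_i(X_{\preceq\mathbf b},X_{\prec\mathbf b}).\tag{1.1}$$
Homology has coefficients in $k$ unless stated otherwise, and acyclic complexes are nonempty. We call $\mathbf b$ a *Betti degree* if (1.1) is nonzero for some $i$.

The group $\mathbb Z^n\rtimes\mathfrak S_n$ acts on exponent vectors. Fix a subgroup $\Gamma$ which preserves $M$. Its image in $\mathfrak S_n$ is its *point group*, and every stabilizer $\Gamma_{\mathbf b}$ embeds in the point group. We call $X$ and $\mathbf F_X$ *equivariant* if $\Gamma$ acts on the face poset of $X$ with $\mathbf a_{\gamma F}=\gamma\mathbf a_F$.

For any group $G$, a *$G$-complex* is a simplicial complex $Y$ with a $G$-action such that the stabilizer of each face fixes its vertices. The fixed sets $Y^P$ of subgroups are then subcomplexes. We always orient the faces invariantly.

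**Example 1.1** Let $M=\langle x_1\cdots x_n/x_i : 1\le i\le n\rangle$ with $n\ge3$. The hull complex is an $(n-1)$-simplex, while $\operatorname{pd}M=1$. No tree on the $n$ generators is $\mathfrak S_n$-invariant. Joining them to a new vertex labeled $x_1\cdots x_n$ gives an equivariant resolution of length one. So extra vertices cannot be avoided. ∎

Write $K_{\mathbf b}=\{\sigma\subseteq\{1,\dots,n\} : \mathbf x^{\mathbf b-\sigma}\in M\}$.

**Lemma 1.2** *Let $\mathbf x^{\mathbf b}\in M$. Let $X$ be a complex labeled by monomials of $M$, with $X_{\preceq\mathbf c}$ acyclic for every proper divisor $\mathbf x^{\mathbf c}\in M$ of $\mathbf x^{\mathbf b}$. Then $\widetilde H_{i-1}(X_{\prec\mathbf b})\cong\operatorname{Tor}_i(M,k)_{\mathbf b}$. If these $X_{\preceq\mathbf c}$ are contractible, then $X_{\prec\mathbf b}$ is homotopy equivalent to $K_{\mathbf b}$.*

**Proof.** The complexes $X_{\preceq\mathbf b-\mathbf e_j}$ cover $X_{\prec\mathbf b}$. Their intersections $X_{\preceq\mathbf b-\sigma}$ are acyclic for $\sigma\in K_{\mathbf b}$ and empty otherwise. Apply the nerve lemma and Hochster's formula $\operatorname{Tor}_i(M,k)_{\mathbf b}\cong\widetilde H_{i-1}(K_{\mathbf b})$ [MS, Theorem 1.34]. ∎

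The correction term is itself the projective dimension of a monomial ideal. Let $G$ be a finite group. When $p=0$, its only $p$-subgroup is by convention the trivial one. We define
$$J_p(G)=\Big\langle\,\prod_{g\notin\Sigma}y_g\ :\ \Sigma\text{ a Sylow $p$-subgroup of }G\,\Big\rangle\subseteq k[y_g:g\in G],\qquad s_p(G)=\operatorname{pd}J_p(G).$$

**Proposition 1.3**

1. *$s_p(G)=0$ if and only if $G$ has a normal Sylow $p$-subgroup.*
2. *$s_p(H)\le s_p(G)$ for every subgroup $H\le G$.*
3. *For $p>0$, the number $s_p(G)$ is at most the largest $r$ such that $(\mathbb Z/p)^r$ is a quotient of a $p$-subgroup of $G$. If $G\subseteq\mathfrak S_n$, then $s_p(G)\le n/p$.*

**Proof.** Both conditions in (1) say that $J_p(G)$ is principal. For (2), set $y_g=1$ for $g\notin H$. This turns a multigraded resolution of $J_p(G)$ into one of $J_p(H)$.

For (3), apply (1.1) to the Taylor resolution. Each Betti degree is the complement of an intersection $P$ of Sylow subgroups. In that degree $\operatorname{Tor}_i$ is $\widetilde H_{i-1}$ of the complex of those sets of Sylow subgroups whose intersection strictly contains $P$. This complex is the nerve of a cover, by cones, of the poset of $p$-subgroups $Q>P$.

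The map $Q\mapsto N_Q(P)$ deforms this poset onto the poset of nontrivial $p$-subgroups of $N_G(P)/P$. The latter is homotopy equivalent to its subposet of elementary abelian groups [Qu, Proposition 2.1], which has dimension less than $r$. Hence $i\le r$. Finally, an abelian quotient of a $p$-subgroup of $\mathfrak S_n$ has order at most $p^{n/p}$ by [KP]. ∎

## 2 The short resolution

We shall build $X$ one degree at a time, enlarging $X_{\prec\mathbf b}$ to an acyclic complex. In the preparatory statements $G$ is any finite group and all $G$-complexes are finite.

**Construction 2.1** Let $Z$ be a $G$-complex, $P\le G$ and $j\ge1$. Represent a map from the $(j-1)$-sphere to $Z^P$ by a simplicial map $f$. Form the simplicial mapping cylinder of $f$ and cone off the sphere. For each coset $gP$, glue a copy of the result to $Z$ along $gZ^P$. We call this *attaching a $j$-cell of type $P$*.

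The outcome is a $G$-complex containing $Z$ as a full subcomplex, which means that every new face has a new vertex. The new faces have dimension $\le j$ and stabilizers conjugate to $P$. Up to homotopy, $Z^P$ acquires one $j$-cell along $wf$ for each $w\in N_G(P)/P$. If $Z^P$ is nonempty, then finitely many attachments of dimension $\le j$ make it $(j-1)$-connected, since the first nonzero homotopy group of a finite connected complex is finitely generated. ∎

We need two facts from Smith theory. A *permutation complex* for a group $Q$ is a bounded complex $C$ of $kQ$-modules with a finite $Q$-stable basis, such that the stabilizer of each basis element fixes the basis elements in its boundary. The basis elements fixed by $R\le Q$ then span a subcomplex $C(R)$. Examples are the chain complexes of pairs of $Q$-complexes, and the algebraic mapping cones of equivariant simplicial maps between such pairs.

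**Lemma 2.2** *Let $C$ be a permutation complex for a $p$-group $Q$, with no homology in degrees $\ge d$. For every $P\le Q$, the complexes $C(P)$ and $C(P)/\sum_{P<R\le Q}C(R)$ have no homology in degrees $\ge d$.*

**Proof.** Let $T_Q\in kQ$ be the sum of all group elements. We claim that $C(Q)$ and $T_QC$ have no homology in degrees $\ge d$. Suppose first that $Q=\langle g\rangle$ has order $p$. There are exact sequences
$$0\to(1-g)C\oplus C(Q)\to C\to T_QC\to0,$$
$$0\to T_QC\oplus C(Q)\to C\to(1-g)C\to0.$$
Descending induction on $i\ge d$ shows that $H_i$ vanishes on $C(Q)$, $T_QC$ and $(1-g)C$.

For larger $Q$, take a normal subgroup $A$ of order $p$. Both $C(A)$ and $T_AC$ are permutation complexes for $Q/A$, the second with the sums of the free $A$-orbits as its basis. Since $C(Q)=C(A)(Q/A)$ and $T_QC=T_{Q/A}T_AC$, the claim follows by induction on $|Q|$.

Applied to $P$, the claim settles $C(P)$. Every $R>P$ in $Q$ contains $N_R(P)>P$. For the quotient we may therefore replace $C$ by $C(P)$ and $Q$ by $N_Q(P)/P$, and so assume $P=1$. The quotient $\overline C$ then consists of free $kQ$-modules, and $\overline C\otimes_{kQ}k\cong T_QC$. A composition series of $kQ$ filters $\overline C$ with all factors isomorphic to $T_QC$, and the result follows. ∎

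We shall repeatedly use the following consequence of the Mayer–Vietoris sequence. If a finite nonempty family of acyclic subcomplexes is closed under intersection, then its union is acyclic.

**Lemma 2.3** *Let $Z$ be a $G$-complex such that $Z^R$ is acyclic for every nontrivial $p$-subgroup $R$. If the reduced homology $V$ of $Z$ lies in a single positive degree, then $V$ is a projective $kG$-module.*

**Proof.** Projectivity can be tested on a Sylow $p$-subgroup $\Sigma$, which we may assume nontrivial. The union $A$ of the $Z^R$ with $1<R\le\Sigma$ is acyclic. Hence $V$ is the only homology of the chain complex of $(Z,A)$, a bounded complex of free $k\Sigma$-modules. These modules are also injective, so the complex splits from both ends and $V$ is projective. ∎

Let $[Z]$ be the alternating sum of the $G$-sets of $i$-faces of $Z$, taken in the free abelian group on the isomorphism classes of transitive $G$-sets. We call $Z$ *balanced* if $[Z]=[G/G]$. Then every fixed set $Z^H$ has Euler characteristic one, so it is nonempty.

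Any $G$-complex becomes balanced after adding disjoint copies of $G/H\times\text{point}$ and $G/H\times\text{figure eight}$, since these have classes $[G/H]$ and $-[G/H]$. Homology in degrees $\ge2$ is not affected.

**Lemma 2.4** *Let $d\ge2$ and $D\ge d+s_p(G)$. Let $Y\subseteq Z$ be $G$-complexes, with $Z$ balanced and $H_i(Y)=0$ for $i\ge d$. Let $P$ be a $p$-subgroup such that*

- (a) *$Z^Q$ is acyclic for all $p$-subgroups $Q>P$;*
- (b) *the stabilizer of each face of $Z^P$ outside $Y$ is a $p$-group strictly containing $P$.*

*Then one can attach cells of type $P$ and dimension $\le D$ to $Z$ so that the result is balanced and its $P$-fixed set is acyclic.*

**Proof.** We may assume that $k$ is the prime field. The main point is that
$$H_i(Z^P)=0\quad\text{for } i\ge D.\tag{2.1}$$
For each $p$-subgroup $Q\ge P$ put
$$A_Q=\bigcup_{P<R\le Q}Z^R,\qquad Z_Q=Y^P\cup A_Q.$$
The complex $A_P$ is empty, and $A_Q$ is acyclic for $Q>P$ by (a). Excision and Lemma 2.2 give
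$$H_i(Z_Q)=H_i(Z_Q,A_Q)=H_i\Big(Y^P,\bigcup_{P<R\le Q}Y^R\Big)=0\quad\text{for }i\ge d.\tag{2.2}$$

We assemble $Z^P$ from the $Z_Q$ by means of the minimal multigraded resolution of $J_p(G)$. Setting all $y_g=1$ in that resolution gives a complex $E$ of vector spaces in degrees $0,\dots,s_p(G)$, with an augmentation $E\to k$. The multidegree of a basis element $e$ is the complement of a $p$-subgroup $Q_e$, and $\partial e$ involves only elements $e'$ with $Q_{e'}\ge Q_e$.

For a $p$-subgroup $R$, let $E_R$ be the span of the $e$ with $Q_e\ge R$. This is the component of the resolution in degree $G\setminus R$. Since $R$ lies in a Sylow subgroup, $E_R$ is a resolution of $k$.

Let $B$ be the double complex spanned by all $e\otimes F$, where $e\in E_P$ is a basis element and $F$ is a face of $Z_{Q_e}$. Filter $B$ by the homological degree of $e$. Then (2.2) shows that its total homology vanishes in degrees $\ge d+s_p(G)$.

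Now fix a face $F$ of $Z^P$, and consider the span of those $e$ with $e\otimes F\in B$. If $F\in Y$, this span is $E_P$. Otherwise it is $\sum_{P<R\le G_F}E_R$, where $G_F$ is the stabilizer of $F$. By (b), this sum is nonempty and all the $R$ are $p$-groups. The summands are spanned by basis elements, and $E_R\cap E_{R'}=E_{\langle R,R'\rangle}$. So in both cases the span is a resolution of $k$. The augmentation from $B$ to the chain complex of $Z^P$ is therefore a quasi-isomorphism, which proves (2.1).

Next attach cells of type $P$ and dimension $\le D-1$ to make $Z^P$ a $(D-2)$-connected complex. This preserves (a) and (2.1), and now $[Z]=[G/G]+m[G/P]$ for some integer $m$. The only reduced homology of $Z^P$ is $V=H_{D-1}(Z^P)$. By Lemma 2.3 it is projective over $kW$, where $W=N_G(P)/P$.

Taking Euler characteristics in the Grothendieck group of $kW$-modules gives $(-1)^{D-1}[V]=m[kW]$. Projective $kW$-modules with the same composition factors are isomorphic [Se, §16.1]. Hence $V$ is free.

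By the Hurewicz theorem, the elements of a $kW$-basis of $V$ are represented by maps from the $(D-1)$-sphere, after clearing denominators if $k=\mathbb Q$. Attaching $D$-cells of type $P$ along these maps makes $Z^P$ acyclic. The final class is $[G/G]+m'[G/P]$, where $1=\chi(Z^P)=1+m'|W|$. So $m'=0$. ∎

**Proposition 2.5** *Let $d\ge2$, and let $Y$ be a $G$-complex with $H_i(Y)=0$ for $i\ge d$. Then $Y$ is a full subcomplex of an acyclic $G$-complex whose other faces have dimension at most $d+s_p(G)$.*

**Proof.** Make $Y$ balanced and start with $Z=Y$. Apply Lemma 2.4 to one group $P$ from each conjugacy class of $p$-subgroups, in order of decreasing size. Cells of type $P$ do not change the fixed sets of the classes treated earlier. Thus (a) and (b) hold at each step. The last step is $P=1$. ∎

This brings us to the main theorem.

**Theorem 2.6** *Let $M$ be a monomial module invariant under $\Gamma$, and let $G$ be the point group. There is an equivariant $\Gamma$-complex $X$ such that $\mathbf F_X$ resolves $M$, the degree of every face is a Betti degree, and*
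$$\dim X\le\operatorname{pd}M+s_p(G).$$
*In particular, $\dim X=\operatorname{pd}M$ if $p=0$, if $p>n$, or more generally if $G$ has a normal Sylow $p$-subgroup.*

**Proof.** Put $d=\operatorname{pd}M$. For $\mathbf x^{\mathbf b}\in M$, let $h(\mathbf b)$ be the number of monomials of $M$ dividing $\mathbf x^{\mathbf b}$. It is finite, because the minimal generators dividing $\mathbf x^{\mathbf b}$ form an antichain in $\mathbf b-\mathbb N^n$. The function $h$ is $\Gamma$-invariant and strictly increasing. We construct the faces of degree $\mathbf b$ by induction on $h(\mathbf b)$, so that $X_{\preceq\mathbf b}$ is finite and acyclic.

Choose one $\mathbf b$ from each $\Gamma$-orbit with the next value of $h$. The finite $\Gamma_{\mathbf b}$-complex $Y=X_{\prec\mathbf b}$ has already been built. By Lemma 1.2 we have $\widetilde H_i(Y)=0$ for $i\ge d$. If $\mathbf b$ is not a Betti degree, then $Y$ is acyclic and we add nothing.

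Otherwise we embed $Y$ as a full subcomplex in an acyclic $\Gamma_{\mathbf b}$-complex $Z$. For $d\ge2$ we use Proposition 2.5, noting that $s_p(\Gamma_{\mathbf b})\le s_p(G)$. For $d\le1$ we add only vertices and edges, as follows. By induction $Y$ is a forest, possibly empty. The stabilizer of each component fixes one of its vertices, so there is an invariant set containing one vertex from each component. Join these vertices to one new vertex.

Give the new vertices of $Z$ the label $\mathbf x^{\mathbf b}$. Since $Y$ is full, all new faces have degree $\mathbf b$. For each coset $\gamma\Gamma_{\mathbf b}$, glue a copy $\gamma Z$ along $\gamma Y=X_{\prec\gamma\mathbf b}$. An element of $\Gamma$ stabilizing a face fixes its degree, so the result is again a $\Gamma$-complex. The new faces of degree $\gamma\mathbf b$ lie in no other $X_{\preceq\mathbf c}$ with $h(\mathbf c)\le h(\mathbf b)$. This completes the induction. ∎

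The complex in Theorem 2.6 depends on $p$. Our next complex, like the hull complex, serves for all fields.

**Theorem 2.7** *In the same setting, let $d$ be the maximum of $\operatorname{pd}M$ over all fields, and let $s=\max_p s_p(G)$. There is an equivariant $\Gamma$-complex $X$ with*
$$\dim X\le d+s+1$$
*such that $X_{\preceq\mathbf b}$ is contractible whenever $\mathbf x^{\mathbf b}\in M$. It has no faces in the degrees $\mathbf b$ for which $K_{\mathbf b}$ is contractible.*

**Proof.** We follow the previous induction. For $d\le1$ it produces trees, so assume $d\ge2$ and put $D=d+s$. By Lemma 1.2, the complex $Y=X_{\prec\mathbf b}$ is homotopy equivalent to $K_{\mathbf b}$, and it has no homology in degrees $\ge d$ over any field. If it is contractible, we add nothing.

Otherwise put $H=\Gamma_{\mathbf b}$ and make $Y$ balanced. Treat the conjugacy classes of nontrivial subgroups of prime power order in order of decreasing size, applying Lemma 2.4 with $k=\mathbb F_p$ to each $p$-group. Condition (b) holds because a group of prime power order containing a nontrivial $p$-group is a $p$-group. Then attach free cells, that is, cells of type $1$, of dimension $\le D$ to obtain a $(D-1)$-connected complex $Z$.

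Over every field, $Z$ has no homology above degree $D$. Thus $V=H_D(Z;\mathbb Z)$ is a free abelian group, and it is the only reduced integral homology of $Z$. By Lemma 2.3, the module $V/pV$ is projective over $\mathbb F_pH$ for every prime $p$. This implies that $V$ is projective over $\mathbb ZH$ [Br, §VI.8]. The reduced projective class group of $\mathbb ZH$ is finite [Sw], so $V^{\oplus m}$ is stably free for some $m\ge1$.

Since $Z$ contains a balanced complex, it has an $H$-fixed vertex. Glue $m$ copies of $Z$ together at this vertex, and attach free $D$-cells there by constant maps until $H_D$ is a free $\mathbb ZH$-module. By the Hurewicz theorem we can attach free $(D+1)$-cells along a basis. The result is simply connected and acyclic over $\mathbb Z$, hence contractible. It has dimension $\le D+1$ and contains $X_{\prec\mathbf b}$ as a full subcomplex. We label and translate it as before. ∎

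## 3 Lattice ideals

Let $L\subset\mathbb Z^n$ be a lattice with $L\cap\mathbb N^n=\{\mathbf 0\}$. Let $I_L$ be its lattice ideal, and $M_L$ the module generated by the $\mathbf x^{\mathbf a}$ with $\mathbf a\in L$. By [BS, Theorem 3.2 and Corollary 3.3], the functor $\pi=-\otimes_{S[L]}S$ matches the graded free $S[L]$-resolutions of $M_L$ with the graded free $S$-resolutions of $S/I_L$, and it preserves minimality. In particular $\operatorname{pd}M_L=\operatorname{pd}S/I_L$, and $M_L$ has finitely many Betti degrees modulo $L$.

**Theorem 3.1** *Let $G\subseteq\mathfrak S_n$ preserve $L$. Then $S/I_L$ has a simplicial resolution $\pi(\mathbf F_X)$ of finite rank, on which $G$ acts by permuting the basis, of length at most $\operatorname{pd}S/I_L+s_p(G)$. With $d$ and $s$ as in Theorem 2.7, a single complex $X$ of dimension at most $d+s+1$ gives a resolution of finite rank with such a $G$-action over every field.*

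**Proof.** Apply Theorem 2.6 or 2.7 to $M_L$ and $\Gamma=L\rtimes G$. The lattice $L$ acts freely on the faces, because it translates their degrees. Hence $\mathbf F_X$ is a complex of free $S[L]$-modules. The basis of $\pi(\mathbf F_X)$ is the $G$-set of $L$-orbits of faces. In the first case it is finite, because each Betti degree carries finitely many faces.

In the second case it suffices to show that $K_{\mathbf b}$ is a cone for all but finitely many $\mathbf b\in\mathbb N^n$. Put $R=S/I_L$. Then $\sigma\in K_{\mathbf b}$ if and only if $\mathbf x^{\mathbf b}\in\mathbf x^\sigma R$. By the Artin–Rees lemma, there is an $N$ such that
$$x_i^NR\cap\mathbf x^\sigma R\subseteq x_i\mathbf x^\sigma R\quad\text{for all } i\text{ and }\sigma.$$
So $K_{\mathbf b}$ is a cone with apex $i$ as soon as $b_i\ge N$. ∎

**Corollary 3.2** *If $S/I_L$ is Cohen–Macaulay, and $p=0$ or $p>n$, then $S/I_L$ has a finite equivariant simplicial resolution of length $\operatorname{rank}L$.*

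**Example 3.3** For the rational normal quartic, the hull resolution of $S/I_L$ has length four and the projective dimension is three [BS, Example 3.17]. The group $G$ has order two, so $s_p(G)=0$ for all $p$. Over each field, Theorem 3.1 gives a symmetric resolution of length three. ∎

## 4 Lower bounds

In this section we allow finite groups to permute the variables unfaithfully. This makes no difference, since one can adjoin a free orbit of unused variables.

Let $H$ be a finite group and $\Delta$ a finite two-dimensional $H$-complex. Take a variable $x_\sigma$ for each nonempty face $\sigma$. Let $\Lambda$ be the poset of nonempty faces with a top element adjoined. Label a face $\tau$ by $\prod_{\sigma\not\supseteq\tau}x_\sigma$, and label the top by the product of all variables. The labels generate the *nearly Scarf ideal* $M_\Delta$ of [PV]. The order complex $\Theta$ of $\Lambda$ is the cone over the barycentric subdivision of $\Delta$.

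Write $M_\Delta^{(r)}$ for the product of $r$ copies of $M_\Delta$ in disjoint sets of variables. It is invariant under $H^r$. We triangulate $\Theta^r$ as the order complex of $\Lambda^r$, with the product labels. Let $\mathbf 1=(1,\dots,1)$.

**Lemma 4.1** *The complex $\Theta^r$ supports a resolution of $M_\Delta^{(r)}$. If $H_2(\Delta)=0$, then $\operatorname{pd}M_\Delta^{(r)}=2r$.*

*Given an equivariant cellular resolution of $M_\Delta^{(r)}$, let $X$ be the barycentric subdivision of its subcomplex of degrees $\preceq\mathbf 1$. There is an equivariant simplicial map, independent of $k$,*
$$\varphi:(X,X_{\prec\mathbf 1})\to(\Theta,\Delta)^r,$$
*which induces an isomorphism on homology.*

**Proof.** Consider the elements of $\Lambda$ whose labels divide a given monomial of $M_\Delta$. If the monomial involves all variables, they form all of $\Lambda$. Otherwise they are the nonempty faces of $\bigcap\sigma$, the intersection being over the missing variables $x_\sigma$. In both cases there is a greatest such element. The same then holds in $\Lambda^r$. So each nonempty $(\Theta^r)_{\preceq\mathbf b}$ is a cone, and $\Theta^r$ supports a resolution.

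For $r=1$, formula (1.1) gives $\widetilde H_{i-1}(\Delta)$ in degree $\mathbf 1$. The other degrees carry only faces of dimension $\le2$, and the degree of a triangle has $\operatorname{Tor}_2\ne0$. So $\operatorname{pd}M_\Delta=2$ if $H_2(\Delta)=0$. Tensoring minimal resolutions gives $2r$.

Label the barycenter of each cell $F$ by $m_F$. Then $X$ is a finite $H^r$-complex supporting a resolution. Let $\varphi$ send this barycenter to the greatest element of $\Lambda^r$ whose label divides $m_F$. This map is order-preserving and equivariant, and it does not increase degrees. It induces a map of resolutions lifting the identity, hence an isomorphism on (1.1) in degree $\mathbf 1$. Finally, $(\Theta^r,(\Theta^r)_{\prec\mathbf 1})$ is the product of pairs $(\Theta,\Delta)^r$. ∎

**Construction 4.2** Let $p>0$, and let $G$ be a finite group with more than one Sylow $p$-subgroup. Choose $P$ maximal among the $p$-subgroups which lie in two of them. Put $H=N_G(P)$ and $W=H/P$. Let $\Omega$ be the $W$-set of Sylow subgroups of $G$ containing $P$.

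By maximality, each nontrivial $p$-subgroup of $W$ fixes exactly one point of $\Omega$. A Sylow subgroup of $W$ therefore fixes one point and acts freely on the others. Hence the kernel $V$ of the coordinate sum $\mathbb F_p\Omega\to\mathbb F_p$ is a projective $\mathbb F_pW$-module.

Choose a surjection $\alpha:(\mathbb F_pW)^m\to V$, and an idempotent endomorphism $\nu$ of $(\mathbb F_pW)^m$ with image $\ker\alpha$. Put $U=(\mathbb ZW)^m$, and lift these to $W$-maps $\alpha:U\to\mathbb Z\Omega$ and $\nu:U\to U$. Take a bouquet of triangulated circles at a fixed vertex $*$, permuted by $W$ like the standard basis of $\mathbb Z\Omega\oplus U\oplus U$. Let $\Delta$ be obtained by attaching $m$ free orbits of $2$-cells with boundary map
$$u\mapsto(\alpha u,\ \nu u,\ pu).$$
This map is injective over every field, so $H_2(\Delta)=0$ over every field.

Regard $\Delta$ as an $H$-complex. Pick distinct $\Sigma_0,\Sigma_1\in\Omega$, with corresponding circles $e_0,e_1$, and put $P_\omega=\Sigma_\omega\cap H$ for $\omega=0,1$. Then $P_\omega>P$, so $\Delta^{P_\omega}=e_\omega$. Modulo $p$ we have $\alpha(\ker\nu)=V$, so $e_0-e_1$ is a boundary. Thus
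$$H_2(\Delta,e_0\cup e_1;\mathbb F_p)\ne0.\tag{4.1}$$

**Proposition 4.3** *For this $\Delta$, every $H^r$-equivariant cellular resolution of $M_\Delta^{(r)}$ in characteristic $p$ has length at least $3r$.*

**Proof.** Let $\Delta'\subset\Theta$ be the union of $\Delta$ and the cone over $*$. Since $\Delta'$ collapses to $\Delta$, Lemma 4.1 gives an equivariant homology isomorphism
$$\varphi:(X,X_{\prec\mathbf 1})\to(\Theta,\Delta')^r.$$
Put $P_\circ=1$. For $\varepsilon\in\{\circ,0,1\}^r$, let $P_\varepsilon=\prod_jP_{\varepsilon_j}\le H^r$, and let $|\varepsilon|$ be the number of entries other than $\circ$.

For a pair $(A,A')$ of $H^r$-complexes, form the double complex which has the chains of $(A^{P_\varepsilon},A'^{P_\varepsilon})$ in column $|\varepsilon|$. Its horizontal differential is the alternating sum of the inclusions which change one entry to $\circ$. Let $\Phi(A,A')$ be the total complex. Let $\Psi(A,A')$ be the chain complex of the pair
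$$\Big(A,\ A'\cup\bigcup_{|\varepsilon|=1}A^{P_\varepsilon}\Big).$$
Projection to column zero is a natural map $\Phi\to\Psi$, so we have a commutative square
$$\begin{array}{ccc}\Phi(X,X_{\prec\mathbf 1})&\longrightarrow&\Phi\big((\Theta,\Delta')^r\big)\\ \downarrow&&\downarrow\\ \Psi(X,X_{\prec\mathbf 1})&\longrightarrow&\Psi\big((\Theta,\Delta')^r\big).\end{array}$$

The top map is a quasi-isomorphism. Indeed, each $P_\varepsilon$ is a $p$-group, and Lemma 2.2 applies to the mapping cone of $\varphi$.

The right map is also a quasi-isomorphism. A face fixed by both $P_0$ and $P_1$ in the $j$th factor has its $j$th projection in the cone over $*$, so it is zero in the relative chains. For each remaining face, the $\varepsilon$ such that $P_\varepsilon$ fixes it form a Boolean lattice. The horizontal complex of this face is exact unless that lattice has a single element, and this happens precisely when the face survives in $\Psi$.

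The bottom map is therefore surjective on homology. Its target is the chain complex of $\big(\Theta,\ \Delta\cup\operatorname{cone}(e_0\cup e_1)\big)^r$. By (4.1) and the Künneth formula, it has homology in degree $3r$. Hence $X$ has a face of dimension $3r$. ∎

**Theorem 4.4** *Let $k$ have characteristic $p>0$.*

1. *For each $r\ge1$, the group $G=(\mathfrak S_{p+1})^r$ has $s_p(G)=r$. There is a $G$-invariant squarefree ideal, of projective dimension $2r$ over every field, whose shortest equivariant cellular resolution over $k$ has length $3r$. Thus Theorem 2.6 is sharp.*
2. *Let $G$ be any finite group. Every $G$-invariant monomial ideal $M$, in any number of variables, has an equivariant cellular resolution of length $\operatorname{pd}M$ if and only if $G$ has a normal Sylow $p$-subgroup.*

**Proof.** The Sylow $p$-subgroups of $\mathfrak S_{p+1}$ have order $p$ and are not normal. So Construction 4.2 applies with $P=1$ and $H=\mathfrak S_{p+1}$. Let $\ell$ be the shortest length for $M_\Delta^{(r)}$. Proposition 4.3, Theorem 2.6 and Proposition 1.3 give
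$$3r\le\ell\le2r+s_p(H^r)\le3r.$$
This proves (1).

One direction of (2) is Theorem 2.6. For the other, take $H\le G$ and $\Delta$ from Construction 4.2. Induce the $H$-set of variables $x_\sigma$, together with one fixed variable $w$, up to $G$. For each $i\in G/H$ we get a block of variables, containing a copy $w_i$ of $w$ and carrying a copy $M_i$ of $M_\Delta$. Let $q_i$ be the product of all variables outside block $i$. The ideal $M=\sum_iq_iM_i$ is $G$-invariant.

Generators from two different summands have least common multiple $\mathbf x^{\mathbf 1}$. Hence $M$ is resolved by disjoint copies of $\Theta$, with labels multiplied by $q_i$, whose apexes are joined to a new vertex of degree $\mathbf 1$. Formula (1.1) gives $\operatorname{pd}M=2$.

Now take any $G$-equivariant cellular resolution of $M$, and let $i$ be the identity coset. The faces whose labels are not divisible by $w_i$ form an $H$-equivariant resolution of $q_iM_i$. By Proposition 4.3, its length is at least three. ∎

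For $p=2$, the group $(\mathfrak S_3)^r$ has a normal Sylow $3$-subgroup, so $s=r$ in Theorem 2.7. Part (1) thus shows that the bound $d+s+1$ is within one of the optimum for every $s\ge1$. We do not know whether $d+s$ suffices in that range. For $s=0$ it does not.

**Example 4.5** Let $H=\langle g\rangle$ have order two. Take a bouquet of a fixed circle $z$ and two interchanged circles $e,e'$. Form $\Delta$ by attaching a free orbit of $2$-cells with boundaries $z-2e-e'$ and $z-e-2e'$. Then $H_2(\Delta)=0$ over every field, and $H_1(\Delta;\mathbb Z)=\mathbb Ze$ with $z=3e$. So $M_\Delta$ has $d=2$ and $s=0$. Over each field, Theorem 2.6 gives an equivariant resolution of length two.

Suppose that one two-dimensional equivariant complex worked over all fields. The map $\varphi$ of Lemma 4.1 would then induce an isomorphism
$$H_2(X,X_{\prec\mathbf 1};\mathbb Z)\cong H_2(\Theta,\Delta;\mathbb Z)=\mathbb Ze.$$
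By Lemma 2.2, the $g$-fixed part of $(X,X_{\prec\mathbf 1})$ has the mod $2$ homology of $(\operatorname{cone}z,z)$, which is $\mathbb F_2$ in degree two only. It therefore carries a nonzero integral relative $2$-cycle $c$, which we may take to have coprime coefficients. As $X$ has no $3$-faces, $c$ generates $H_2(X,X_{\prec\mathbf 1};\mathbb Z)$. But $\varphi(c)$ is supported on the fixed set, so its class lies in $\mathbb Zz=3\mathbb Ze$. This is a contradiction, and Theorem 2.7 is sharp for $M_\Delta$. ∎

## References

[BS] D. Bayer and B. Sturmfels, Cellular resolutions of monomial modules, *J. Reine Angew. Math.* **502** (1998), 123–140. Numbering follows arXiv:alg-geom/9711023.

[BCSY] C. Berkesch, L. Cranton Heller, G. G. Smith and J. Yang, Cellular free resolutions for normalizations of toric ideals, arXiv:2512.17871.

[Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[EMO] J. Eagon, E. Miller and E. Ordog, Minimal resolutions of monomial ideals, arXiv:1906.08837.

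[HY] I. Hambleton and E. Yalçın, Acyclic chain complexes over the orbit category, arXiv:0909.0698.

[HHL] A. Hanlon, J. Hicks and O. Lazarev, Resolutions of toric subvarieties by line bundles and applications, *Forum Math. Pi* **12** (2024).

[Ka] L. Katthän, Stanley depth and simplicial spanning trees, *J. Algebraic Combin.* **42** (2015), 507–536.

[KW] B. Knudsen and S. Weinberger, On the analog category of finite groups, arXiv:2411.14958.

[KP] L. G. Kovács and C. E. Praeger, Finite permutation groups with large abelian quotients, *Pacific J. Math.* **136** (1989), 283–292.

[LP] I. J. Leary and N. Petrosyan, On dimensions of groups with cocompact classifying spaces for proper actions, arXiv:1504.02704.

[LMO] Y. Li, E. Miller and E. Ordog, Minimal resolutions of lattice ideals, arXiv:2208.09557.

[MS] E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.

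[Ol] R. Oliver, Fixed-point sets of group actions on finite acyclic complexes, *Comment. Math. Helv.* **50** (1975), 155–177.

[PV] I. Peeva and M. Velasco, Frames and degenerations of monomial resolutions, *Trans. Amer. Math. Soc.* **363** (2011), 2029–2046.

[Qu] D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, *Adv. Math.* **28** (1978), 101–128.

[Se] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.

[Sw] R. G. Swan, Induced representations and projective modules, *Ann. of Math.* **71** (1960), 552–578.

[Vel] M. Velasco, Minimal free resolutions that are not supported by a CW-complex, *J. Algebra* **319** (2008), 102–114.
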